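\documentclass{amsart}

\usepackage{amsthm, amssymb, amsmath}

\newcommand{\mZ}{\mathbb Z}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mF}{\mathbb F}
\newcommand{\mS}{\mathbb S}
\newcommand{\mT}{\mathbb T}
\newcommand{\Zl}{\mathbb Z_{(p)}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\newtheorem*{Cor}{Corollary}

\begin{document}

\title[Vanishing of the Farrell and Waldhausen Nil-groups.]
{Vanishing of the Farrell and Waldhausen Nil-groups of virtually cyclic groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every degree and at every prime, when the Farrell and
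Waldhausen Nil-groups of a virtually cyclic group vanish. They are zero
below an explicit degree and non-zero from that degree on. In degrees $0$
and $1$ they vanish exactly when the maximal finite normal subgroup has
square-free order.
\end{abstract}

\maketitle

\section{Statement of results.}

An infinite virtually cyclic group with maximal finite normal subgroup $H$
is either a semi-direct product $\Pi=H\rtimes_\alpha\mZ$, or an amalgam
$\Gamma=G_1*_HG_2$ with $H$ of index two in both factors. In the second
case, the pre-image of $\mZ\leq D_\infty=\Gamma/H$ is a canonical subgroup
$\Pi$ of the first kind. The group $K_i(\mZ\Pi)$ has a Farrell Nil-group as
a summand, and $K_i(\mZ\Gamma)$ has a Waldhausen Nil-group as a summand.
Lafont and Ortiz \cite{LO} proved that for $i=0,1$ these two summands vanish
simultaneously. Davis--Khan--Ranicki \cite{DKR} and Davis--Quinn--Reich
\cite{DQR} then showed that they are isomorphic for all $i$. These results
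leave open whether the groups vanish for a given $\Pi$, and this is what we
decide here.

For a prime $p$, set $e_p(\Pi)=\infty$ if $p\nmid |H|$, and $e_p(\Pi)=0$ if
$p^2\mid |H|$. In the remaining case a Sylow $p$-subgroup $P$ of $H$ has
order $p$. Let $W=N_\Pi(P)/P$, let $\omega:W\to\Aut(P)=\mF_p^\times$ be the
conjugation action, and set
$$e_p(\Pi)=\min\big\{\,|\omega(C_W(\gamma))| \;:\; \gamma\in\ker\omega
\text{ has infinite order}\,\big\}.$$
This is a divisor of $p-1$. For $\Pi=C_p\rtimes_\alpha\mZ$ it is the order
of $\alpha$. Finally, put $e(\Pi)=\min_p e_p(\Pi)$.

\begin{main}
Let $\Pi=H\rtimes_\alpha\mZ$ with $H$ finite. For every prime $p$ and every
$i\in\mZ$, statements {\rm (B)} and {\rm (C)} below are equivalent. If $\Pi$
is the canonical index two subgroup of $\Gamma=G_1*_HG_2$, they are also
equivalent to {\rm (A)}.
\begin{itemize}
\item[(A)] The $p$-primary part of the Waldhausen Nil-group\\
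$NK_i(\mZ H;\mZ[G_1-H],\mZ[G_2-H])$ vanishes.
\item[(B)] The $p$-primary part of the Farrell Nil-group
$NK_i(\mZ H,\alpha)$ vanishes.
\item[(C)] $i<2e_p(\Pi)$.
\end{itemize}
As these are torsion groups, they vanish if and only if $i<2e(\Pi)$.
\end{main}

Section 2 contains the proof. In Section 3 we apply the same method to some
infinite coefficient groups, and comment on what remains open.

Let us recall what was known. Vanishing for $i<0$ is due to Farrell and
Jones \cite{FJ}. Vanishing for $i=0,1$ and $|H|$ square-free is due to
Martin \cite{Ma} and Harmon \cite{Ha}; see Hambleton--L\"uck \cite{HL} for
the statement at one prime, and Juan-Pineda--Ramos \cite{JR} for the twisted
case. In the other direction, Martin \cite{Ma} and Weibel \cite{We09} found
non-zero Bass Nil-groups in degrees $0$ and $1$ for several small groups.
Nicholson \cite{Ni} recently obtained non-vanishing in these two degrees for
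$\alpha=1$ and all \emph{abelian} $H$ whose order is not square-free.
Juan-Pineda \cite{JP} showed that $NK_2(\mZ H)\neq0$ for a class of finite
groups. Chinburg, Pappas and Taylor, with an appendix by Morrow \cite{CPT},
proved that every $NK_i(\mZ H,\alpha)$ has finite exponent. By \cite{LPW} it
is therefore a countable sum of copies of one finite group. The Main Theorem
says when that finite group is trivial. Its new content is the non-vanishing
for arbitrary $H$, $\alpha$ and $i$, together with the vanishing in the
range $2\leq i<2e_p(\Pi)$.

Lafont and Ortiz also asked whether $NK_i(R)=0$ forces $NK_i(R,\alpha)=0$
for all $\alpha$. They singled out the case of an integral group ring of a
finitely generated group, twisted by group automorphisms
\cite[Section 3]{LO}. Part (3) of the following corollary gives a positive
answer for finite groups. Theorem \ref{counter} gives a negative answer for
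infinite groups in each degree $i\geq2$.

\begin{Cor}
Let $H$, $\Pi$ and $\Gamma$ be as above.
\begin{enumerate}
\item For $i=0,1$, each of the Bass, Farrell and Waldhausen Nil-groups
vanishes if and only if $|H|$ is square-free.
\item For $i\geq2$, the Bass Nil-group $NK_i(\mZ H)$ vanishes if and only if
$H=1$.
\item For every $i$, we have $NK_i(\mZ H)=0$ if and only if
$NK_i(\mZ H,\alpha)=0$ for all $\alpha\in\Aut(H)$.
\item Each of $K_i(\mZ\Pi)$ and $K_i(\mZ\Gamma)$ is finitely generated if
and only if $i<2e(\Pi)$.
\end{enumerate}
\end{Cor}

\begin{proof}
Part (1) holds because $e(\Pi)=0$ exactly when $|H|$ is not square-free. For
(2), we may assume that $|H|>1$ is square-free. Let $p$ be its smallest
prime factor. For $\Pi=H\times\mZ$ the order of $\omega(W)$ divides
$\gcd(p-1,|H|)=1$, so $e_p(\Pi)=1$. Part (3) follows from (1) and (2).

For (4), the complement of the Nil summands is finitely generated, by
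Waldhausen's exact sequences \cite{Wa} and the finite generation of the
$K$-groups of integral group rings of finite groups \cite{Ku}. A non-zero
Nil summand is infinitely generated \cite{LPW}, and $e(\Pi)$ does not change
when $\alpha$ is replaced by $\alpha^{-1}$.
\end{proof}

\section{Proof of the Main Theorem.}

By \cite{DKR} and \cite{DQR}, it is enough to compare (B) with (C). We first
express the Farrell Nil-group through topological cyclic homology (Section
2.1). We then introduce $\mZ[z]$-modules $T_j$, and show that infinitely
many invariant elements in $T_j$ force non-vanishing in both degrees $j$ and
$j+1$ (Section 2.2). When $p^2$ divides $|H|$, two constructions together
supply such elements in every even degree (Sections 2.3 and 2.4). Sylow
subgroups of order $p$ are treated in Section 2.5.

Fix a prime $p$, with valuation $v$, and let $\mT$ be the circle group. We
use non-connective $K$-theory, and cyclotomic spectra in the sense of
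\cite{NS}. We will need the following results.
\begin{itemize}
\item[(I1)] The fiber of the cyclotomic trace $K\to\TC$ is unchanged by
nilpotent extensions, and sends Milnor squares to cartesian squares
(\cite{DGM}, \cite{GH}, \cite[Section 3]{LT}).
\item[(I2)] If $Y$ is a $p$-complete, $n$-connective cyclotomic spectrum,
then $\TC(Y)$ is $(n-1)$-connective. The functor $\TC/p$ preserves colimits
of $n$-connective cyclotomic spectra \cite[Lemma 2.5, Theorem 2.7]{CMM}. If
the Frobenius of $Y$ is null, then $\TC(Y)$ is the $p$-completion of
$\Sigma Y_{h\mT}$ \cite{NS}.
\item[(I3)] (B\"okstedt; see \cite{LM}, \cite{NS}.) The ring
$\THH_*(\mF_p)$ is polynomial on a class of degree $2$. For $a\geq1$ we have
$\THH_{2a-1}(\mZ)=\mZ/a$ and $\THH_{2a}(\mZ)=0$.
\item[(I4)] Let $\cO$ be the ring of integers in a finite extension of
$\mQ_p$. The $p$-adic group $\TC_j(\cO)$ is a cyclic $\mZ_p$-module for even
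$j$, and is finitely generated with cyclic torsion subgroup for odd $j$. The
$p$-adic $\TC$ of the residue field vanishes in positive degrees
(\cite{HM97}, \cite{HM03}, \cite[VI.7]{We13}).
\item[(I5)] A finite group of order divisible by $p$ contains an element $g$
whose $p$-part is not in the commutator subgroup of the centralizer of $g$
(Fleischmann--Janiszczak--Lempken \cite{FJL}).
\end{itemize}

\subsection{From Nil-groups to topological cyclic homology}

The Nil-groups of a Noetherian ring of finite global dimension vanish, for
any automorphism. This applies to $\mQ H$. The localization sequence, and
the primary decomposition of torsion perfect complexes, therefore give
$$NK_i(\mZ H,\alpha)\cong\bigoplus_p NK_i(\Zl H,\alpha).$$
By Facts 1 and 2 below, the summand at $p$ is a $p$-group, so it is the
group in (B). It vanishes if $p\nmid|H|$, since $\Zl H$ is then hereditary.

We work in a slightly more general setting. Let $R$ be a $\Zl$-order in a
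semisimple $\mQ$-algebra. By repeatedly passing to the left order of the
radical, we reach a hereditary order $\cM\supseteq R$
\cite[\S\S39--40]{Re}. It is stable under all automorphisms of $R$, it
contains all central idempotents of $\mQ\otimes R$, and its radical $J$
satisfies $R\cap J=\rad R$. Consider the square
\begin{equation}\label{square}
\begin{array}{ccc}
R&\longrightarrow&\cM\\
\downarrow&&\downarrow\\
R/\rad R&\longrightarrow&\cM/J.
\end{array}
\end{equation}
Comparing a group ring with a regular overorder by trace methods goes back
to \cite{GH}, and is also the starting point of \cite{CPT}.

Let $W$ be a group acting on $R$ through a finite quotient, with a
surjection $\deg:W\to\mZ$. We assume that the kernel $U$ is either finite of
order prime to $p$, or finitely generated free abelian. Let $W^+$ be the
monoid of elements of degree $\geq0$. The crossed product $R\rtimes W^+$ is
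a twisted polynomial ring over $R\rtimes U$, and we write $NK_i(R,W)$ for
the corresponding Farrell Nil-group.

For each corner $A$ of (\ref{square}), the cyclic bar construction splits
over the conjugacy classes of $W$:
\begin{equation}\label{classes}
\THH(A\rtimes W)\simeq\bigoplus_{(\gamma)}\THH(A;A\gamma)_{hC_W(\gamma)}.
\end{equation}
The summands are $\mT$-stable, and the Frobenius carries the summand of
$\gamma$ to that of $\gamma^p$. The summand of $1$ is the cyclotomic
spectrum $\THH(A)_{hW}$. The summands of positive degree form the reduced
part of $\THH(A\rtimes W^+)$, as one sees by comparing the two-term bimodule
resolutions of a twisted polynomial ring and of its Laurent ring. Let
$\cB(\gamma)$ be the total fiber of $\THH(A;A\gamma)$ on (\ref{square}), and
put
$$\cB=\cB(1),\qquad \cB_\gamma=\cB(\gamma)_{hC_W(\gamma)},\qquad
\cB^+=\bigoplus_{(\gamma),\ \deg\gamma>0}\cB_\gamma .$$

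Choose $d\geq1$ with $J^d\subseteq p\cM$. With $J^a=\cM$ for $a\leq0$,
define multiplicative filtrations
$$F^k\cM=\sum_{b\geq0}p^bJ^{k-db},\qquad F^kR=R\cap F^k\cM.$$
Then $F^1\cM=J$, and $F^{k+d}\cM=pF^k\cM$ for $k\geq0$. In particular
$F^kR=F^k\cM$ for large $k$. The $\THH$ of a filtered ring is filtered, its
associated graded is the $\THH$ of the associated graded ring, and its
Frobenius maps $F^k$ to $(F^{pk})^{tC_p}$ \cite[Appendix A]{AMMN}. Since
$\gr^0$ is the bottom row of (\ref{square}), we obtain filtrations of
$\cB(\gamma)$, $\cB$ and $\cB^+$ that start at $F^1$. As $pk>k$ for
$k\geq1$, the Frobenius is null on each $\gr^k\cB$ and $\gr^k\cB^+$.

\begin{lemma}\label{filt}
Each $\gr^k\cB(\gamma)$ is $(-1)$-connective, and its homotopy groups are
finite $p$-groups. The connectivity of $F^k\cB(\gamma)$ tends to infinity
with $k$.
\end{lemma}

\begin{proof}
The graded rings $\gr R$ and $\gr\cM$ are $\mF_p$-algebras that are finite
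in each weight. With (I3), this gives the first assertion.

The connectivity of a bounded below $\THH(\mZ)$-module can be tested after
base change to $\mZ$. This replaces $\THH$ by derived Hochschild homology.
For $A=R,\cM$, let $\tilde A=\bigoplus_{k\in\mZ}F^kA\,u^{-k}$ be the Rees
ring. The Hochschild homology groups in filtration $k$ are the weight $k$
parts of the derived groups $HH_j(\tilde A/\Zl[u];\tilde A\gamma)$.

Let the polynomial ring $\Zl[u,w]$ act centrally on $\tilde A$ by
$w\mapsto pu^{-d}$. Then $\tilde A$ is a finite module over this Noetherian
ring, hence so is each $HH_j$. The map $\tilde R\to\tilde\cM$ is an
isomorphism in large weights, and so becomes an isomorphism after inverting
$w$. Each homology group of the fiber of the map on Hochschild complexes is
therefore a finitely generated graded module killed by a power of $w$. Since
$u$ has negative weight, such a module vanishes in large weights.
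\end{proof}

Call a cyclotomic spectrum $Y$ \emph{tame} if it has a filtration
$Y=F^1\leftarrow F^2\leftarrow\cdots$ by cyclotomic spectra with the
following properties. The connectivity of $F^k$ tends to infinity; each
$\gr^k$ is bounded below with null Frobenius; and each homotopy group of
$\gr^k$ is killed by a power of $p$. Only finitely many different
$\cB(\gamma)$ occur, so $\cB$ and $\cB^+$ are tame by Lemma \ref{filt}.
Tameness is preserved by tensoring with a connective cyclotomic spectrum,
and by homotopy orbits and telescopes of filtered maps. From (I2) we obtain:

\vskip 5pt

\noindent{\bf Fact 1:} For tame $Y$ there is a spectral sequence
$\pi_{j-1}((\gr^kY)_{h\mT})\Rightarrow\TC_j(Y)$, with finitely many non-zero
terms for each $j$. Thus $\TC_j(Y)$ is killed by a power of $p$, and $\TC$
commutes with these homotopy orbits and telescopes.

\vskip 5pt

For large $n$, the ideal $p^n\cM$ lies in $\rad R$, and both $\rad R$ and
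$J$ are nilpotent modulo it. By (I1), the total fibers of $K$ and $\TC$
agree on the crossed product of (\ref{square}) with $W^+$, and also on its
crossed product with $U$. For the three corners $A\neq R$, the ring
$A\rtimes U$ is Noetherian of finite global dimension, so it has no
Nil-groups. Together with Fact 1 and Lemma \ref{filt}, this gives:

\vskip 5pt

\noindent{\bf Fact 2:} $NK_i(R,W)\cong\TC_i(\cB^+)$ for all $i$. This group
is zero for $i<0$.

\vskip 5pt

\subsection{A criterion for non-vanishing}

From now on, cyclotomic spectra and their $\TC$ are $p$-completed. This does
not affect tame spectra.

Let $\mS[z]=\bigoplus_{k\geq0}\mS z^k$ have trivial $\mT$-action, and let
its Frobenius be given by the unit maps $\mS z^k\to(\mS z^{k+1})^{tC_p}$.
Multiplication by $z$ is a cyclotomic endomorphism. For bounded below $Y$,
put
$$Y[z]=Y\otimes\mS[z],\qquad T(Y)=\TC(Y[z]),\qquad T_j(Y)=\pi_jT(Y).$$
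This is a polynomial variant of $\mathrm{TR}$, with $z$ in the role of the
Verschiebung (compare \cite{AN}). Fact 1 and Lemma \ref{filt} yield:

\vskip 5pt

\noindent{\bf Fact 3:} Each $T_j(\cB)$ is a finitely generated
$\mZ[z]$-module killed by a power of $p$.

\vskip 5pt

The localization of such a module at the prime ideal $(p)\subset\mZ[z]$ has
finite length, and it is non-zero exactly when the module is infinite. If
$y$ has non-zero image in the localization, then the elements $z^my$ are
pairwise distinct.

Let $E=\bigoplus_{k\geq0}E_k$, where $E_k$ is the summand of $s^{p^k}$ in
$\THH(\mS[s^{\pm1}])$. Thus $E_k$ is the suspension spectrum of a circle
with a disjoint base point. The augmentation $s\mapsto1$ gives a cyclotomic
map $\kappa:E\to\mS[z]$ carrying $E_k$ to $\mS z^k$. The substitution
$s\mapsto s^p$ gives $V:E\to E$, with $\kappa V=z\kappa$. Since $V$ has
degree $p$ on each circle, $E[V^{-1}]\to\mS[z^{\pm1}]$ is an equivalence
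modulo $p$. For tame $Y$ it follows that
$\TC_j(Y\otimes E)[V^{-1}]\cong T_j(Y)[z^{-1}]$. Hence:

\vskip 5pt

\noindent{\bf Fact 4:} If $Y$ is tame and $y\in T_j(Y)$, then $z^my$ lies in
the image of $\kappa:\TC_j(Y\otimes E)\to T_j(Y)$ for all large $m$.

\vskip 5pt

The pairing of consecutive degrees in the next lemma is modelled on the
dominoes of Illusie and Raynaud \cite{IR}.

\begin{lemma}\label{crit}
Let $\gamma\in W$ have positive degree and act trivially on $R$. Assume that
the elements $\gamma^{p^k}$, $k\geq0$, all have the same centralizer $C$,
and that $C\cap U$ is finite. If $T_j(\cB)^C$ is infinite, then $NK_j(R,W)$
and $NK_{j+1}(R,W)$ are both infinite.
\end{lemma}

\begin{proof}
Let $Z$ be the sum of the $\cB_\delta$ over those classes for which some
$\delta^{p^a}$ is conjugate to some $\gamma^{p^k}$. This is a cyclotomic
direct summand of $\cB^+$. Suppose that $\delta^{p^a}=\gamma^{p^k}$. Then
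$\delta\in C_W(\delta)\leq C$. If $k\geq a$, then $\delta=\gamma^{p^{k-a}}$,
because $U$ has no $p$-torsion. If $k<a$, then $\deg\delta<\deg\gamma$,
which leaves finitely many elements of $C$. Consequently, if we put
$$Z_n=\bigoplus_{k\geq n}\cB_{\gamma^{p^k}},$$
then $Z/Z_n$ has finitely many summands, each with virtually cyclic
centralizer. Its $\TC$ groups are finite by Lemma \ref{filt} and Fact 1. By
Fact 2, it suffices to find $n$ such that $\TC_l(Z_n)$ is infinite for
$l=j,j+1$.

By (\ref{classes}), $Z_n$ does not change when $W$ is replaced by $C$. Let
$G_n=C/\langle\gamma^{p^n}\rangle$, and consider the ring homomorphisms
$$(A\rtimes C)[s^{\pm1}]\longrightarrow A\rtimes C\longrightarrow
A\rtimes G_n,$$
where the first sends $s$ to the central element $\gamma^{p^n}$. On the
summands indexed by $s^{p^k}$, $\gamma^{p^{n+k}}$ and $1$ respectively, they
induce cyclotomic maps
\begin{equation}\label{factor}
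\cB_{hC}\otimes E\longrightarrow Z_n\longrightarrow\cB_{hG_n}[z].
\end{equation}
Here the second map sends the summand of $\gamma^{p^{n+k}}$ to
$\cB_{hG_n}z^k$. The composite ring homomorphism sends $s$ to $1$. So the
composite in (\ref{factor}) is the tensor product of $\kappa$ with the
natural map $\cB_{hC}\to\cB_{hG_n}$. By Facts 1 and 4, it remains to prove
two claims, for $l=j,j+1$:
\begin{itemize}
\item[(a)] the $\mZ[z]$-module $\pi_l(T(\cB)_{hC})$ is infinite;
\item[(b)] the map $\pi_l(T(\cB)_{hC})\to\pi_l(T(\cB)_{hG_n})$ is injective
for large $n$.
\end{itemize}

The group $C\cap U$ has order prime to $p$, and $C/(C\cap U)\cong\mZ$. Hence
there are exact sequences
$$0\longrightarrow T_l(\cB)_C\longrightarrow\pi_l(T(\cB)_{hC})
\longrightarrow T_{l-1}(\cB)^C\longrightarrow0 .$$
The kernel and cokernel of an endomorphism of a finite length module have
the same length. After localizing at $(p)$, this shows that $T_j(\cB)_C$ is
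infinite along with $T_j(\cB)^C$. Claim (a) follows.

For (b), let $D_n$ be the cofiber of $T(\cB)_{hC}\to T(\cB)_{hG_n}$. The map
$BC\to BG_n$ is a principal circle bundle. So there is a spectral sequence
$$H_a(G_n;T_b(\cB))\Rightarrow\pi_{a+b+2}D_n.$$
The map $D_{n+c}\to D_n$ has degree $p^c$ on the fiber circles. If $p^c$
kills $T_b(\cB)$ for all $b\leq j$, this map is zero on the $E^2$-terms with
$a+b\leq j$. A composite of sufficiently many such maps is then zero on
homotopy groups in degrees $\leq j+2$. For large $n$, the boundary map
$\pi_{l+1}D_n\to\pi_l(T(\cB)_{hC})$ is therefore zero, as it factors through
$\pi_{l+1}D_0$. This proves (b).
\end{proof}

\subsection{Classes coming from the trivial representation}

In this subsection and the next, $R=\Zl H$. We write
$$X=\THH(R)=\bigoplus_{(h)}X_h,\qquad X_h=\THH(\mZ)\otimes BC_H(h)_+ ,$$
for the decomposition given by the components of the free loop space of
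$BH$. Let $X_R$ and $X_\cM$ be the fibers of $\THH$ on the two columns of
(\ref{square}), so that $\cB\to X_R\to X_\cM$ is a fiber sequence.

We need a completed form of $T$. Let $Y$ be bounded below, with homotopy
groups finitely generated over $\mZ_p$, and put
$\hat T_j(Y)=\pi_j\lim_n\TC(Y[z]/z^n)$. The quotient $Y[z]/z$ is $Y$ with
null Frobenius. So there is a natural exact sequence
\begin{equation}\label{modz}
\hat T_{j+1}(Y)\xrightarrow{\ z\ }\hat T_{j+1}(Y)\longrightarrow
\pi_j(Y_{h\mT})\longrightarrow\hat T_j(Y)\xrightarrow{\ z\ }\hat T_j(Y).
\end{equation}
The $\hat T_j(Y)$ are compact $\mZ_p[[z]]$-modules, and are finitely
generated by (\ref{modz}) and Nakayama's lemma. By Fact 3, we have
$\hat T_j(\cB)=T_j(\cB)\otimes_{\mZ[z]}\mZ_p[[z]]$.

Fix $r\geq0$. For an order $A$, linearization followed by the $r$-th power
of Connes' periodicity operator gives a natural map
$$\ell:\pi_{2r}(\THH(A)_{h\mT})\longrightarrow HC_0(A)\otimes\mQ_p .$$
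We also write $\ell$ for its composite with the second map of (\ref{modz}),
and for the restriction of that composite to relative $\THH$.

\begin{lemma}\label{xi}
Let $X_0$ be the fiber of $\THH(\Zl)\to\THH(\mF_p)$. There is a class
$\xi\in\hat T_{2r+1}(X_0)$ with $v(\ell(\xi))\leq r+1+v(r!)$.
\end{lemma}

\begin{proof}
By (I3), we have $\pi_0X_0=p\mZ_p$, the other even homotopy groups vanish,
and $\pi_{2a-1}X_0$ has order $p^{1+v(a)}$. Consider the homotopy orbit
spectral sequence for $(X_0)_{h\mT}$. In total degree $2r$ its only term is
$H_{2r}(B\mT;p\mZ_p)=p\mZ_p$, and the edge map to this term is $\ell$. The
terms of total degree $2r-1$ have total order $p^{r+v(r!)}$. They support no
differentials, and can only be hit from the term just mentioned. So if $N$
is the order of $\pi_{2r-1}((X_0)_{h\mT})$, then
$\ell(\pi_{2r}((X_0)_{h\mT}))$ has index $p^{r+v(r!)}/N$ in $p\mZ_p$.

Let $M=\hat T_{2r}(X_0)$. By (\ref{modz}), $|M/zM|\leq N$. Let $M'\leq M$ be
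the submodule of elements killed by a power of $z$. Then $M'/zM'$ injects
into $M/zM$. Hence $M'$ is finite, and the kernel of $z$ on $M$ has order
$|M'/zM'|\leq N$. By (\ref{modz}) again, the image of $\hat T_{2r+1}(X_0)$
has index at most $N$ in $\pi_{2r}((X_0)_{h\mT})$. Its image under $\ell$
thus has index at most $p^{r+v(r!)}$ in $p\mZ_p$.
\end{proof}

\begin{lemma}\label{lattice}
Suppose that $p^2$ divides $|H|$, and that either $r<p$ or $H$ has an
element of order $p^2$. Then $T_{2r}(\cB)^\alpha$ is infinite for every
$\alpha\in\Aut(H)$.
\end{lemma}

\begin{proof}
Choose a $p$-element $g\in H$ of maximal order $p^a$, together with an
abelian $p$-subgroup $L\ni g$ of order at least $p^2$. (If $a\geq2$, take
$L=\langle g\rangle$. If $a=1$, take $g$ central in a Sylow subgroup.) Let
$\ell_g$ be $\ell$ followed by the sum of the coefficients of the conjugates
of $g$. It factors as
$$\pi_{2r}(X_{h\mT})\to\pi_{2r}((X_g)_{h\mT})\to
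H_{2r}(BC_H(g)_{h\mT};\mZ_p)\to H_{2r}(B\mT;\mZ_p)=\mZ_p .$$

We first bound the image of $\ell_g$. The map
$BL_{h\mT}\to BC_H(g)_{h\mT}$ is a covering of degree $[C_H(g):L]$. The
group $L$ retracts onto $\langle g\rangle$, and
$B\langle g\rangle_{h\mT}\to B\mT$ is induced by the $p^a$-fold covering of
$\mT$. Using the transfer, we see that $[C_H(g):L]\,\ell_g$ takes values in
$p^{ar}\mZ_p$. So $\ell_g$ takes values in $p^\nu\mZ_p$, where
$$\nu=ar+2-v(|C_H(g)|).$$

Since $g$ is not a $p$-th power, the projection $X\to X_g$ is a cyclotomic
map when $X_g$ is given the null Frobenius. We obtain a $\mZ_p[[z]]$-linear
map
$$q:\hat T_{2r+1}(X_R)\longrightarrow\hat T_{2r+1}(X_g)
=\pi_{2r}((X_g)_{h\mT})[[z]]\xrightarrow{\ \ell_g\ }p^\nu\mZ_p[[z]],$$
and the constant term of $q(\eta)$ is $\ell_g(\eta)$.

The idempotent $\varepsilon=|H|^{-1}\sum_{h\in H}h$ splits off a factor
$\Zl$ of $\cM$, on which $\alpha$ acts trivially. Thus $X_0$ is a summand of
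$X_\cM$. Lemma \ref{xi} provides an $\alpha$-invariant class
$\xi\in\hat T_{2r+1}(X_\cM)$ with $\ell(\xi)=\lambda\varepsilon$ and
$v(\lambda)\leq r+1+v(r!)$.

Suppose that $T_{2r}(\cB)^\alpha$ is finite. By flatness of $\mZ_p[[z]]$
over $\mZ[z]$, the module $\hat T_{2r}(\cB)^\alpha$ is finite too. So the
boundary of $\xi$ is killed by some $z^n$ and by some $p^b$. Choose lifts
$\eta,\eta'\in\hat T_{2r+1}(X_R)$ of $z^n\xi$ and $p^b\xi$. The class
$p^b\eta-z^n\eta'$ comes from the torsion group $\hat T_{2r+1}(\cB)$, so
$p^bq(\eta)=z^nq(\eta')$. Hence every coefficient of $q(\eta')$ lies in
$p^{b+\nu}\mZ_p$.

The constant coefficient of $q(\eta')$ is $p^b\lambda/|C_H(g)|$. It follows
that $v(\lambda)\geq ar+2$, and therefore that $v(r!)>(a-1)r$. This is
impossible if $a\geq2$, since $v(r!)\leq r$. It is also impossible if $r<p$,
since then $v(r!)=0$.
\end{proof}

\subsection{Sylow subgroups of exponent $p$}

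Assume now that the Sylow $p$-subgroups of $H$ have exponent $p$. Every
$p$-th power in $H$ then has order prime to $p$. Let $X^{\rm reg}$ be the
sum of the $X_h$ with $h$ of order prime to $p$. It is a cyclotomic
spectrum, and the quotient $Q=X/X^{\rm reg}$ has null Frobenius. The
homotopy groups of $Q_{h\mT}$ are finitely generated over $\mZ_p$, and
finite in odd degrees. So
$$T_{2r}(Q)=\pi_{2r-1}(Q_{h\mT})[z].$$
We will detect classes through the composite $\cB\to X\to Q$, starting with
cyclic groups.

\begin{lemma}\label{onto}
If $H=C_p\times C_m$ with $p\nmid m$, and $r\geq1$, then the cokernel $M$ of
$T_{2r}(\cB)\to T_{2r}(Q)$ is finite.
\end{lemma}

\begin{proof}
For $f\geq1$, let $Y_f$ denote the cofiber of $z^f-1$ on $Y[z]$, and let
$\cO_f$ be the ring of Witt vectors of $\mF_{p^f}$. The $\THH$ of the
spherical Witt vectors of $\mF_{p^f}$ is that ring spectrum itself, with
trivial $\mT$-action and with Frobenius induced by the Witt vector
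Frobenius. A normal basis identifies it with $\mS_f$. Hence
$\THH(A)_f\simeq\THH(A\otimes\cO_f)$ for every ring $A$.

Call a family of $\mZ_p$-modules indexed by $f$ \emph{small} if the number
of generators is bounded. We claim that each of the maps
$$\TC_{2r}(\cB_f)\to\TC_{2r}((X_R)_f)\to\TC_{2r}(X_f)\to\TC_{2r}(Q_f)$$
has small cokernel. The rings $\cM\otimes\cO_f$ and $\cO_f[C_m]$ are
products of at most $|H|$ rings of integers of $p$-adic fields. By (I4), the
second map is onto, and the first cokernel embeds in the small group
$\TC_{2r}(\cM\otimes\cO_f)$.

The third cokernel is finite, so it embeds in the torsion subgroup of
$\TC_{2r-1}(X^{\rm reg}_f)$. By (I2),
$$\TC(X^{\rm reg}_f)\simeq\TC(\cO_f[C_m])\otimes(BC_p)_+ .$$
The base point contributes a small torsion subgroup, by (I4). The reduced
part in degree $2r-1$ is built from subquotients of the groups
$H_a(C_p;\TC_b(\cO_f[C_m]))$ with $a\geq1$ and $a+b=2r-1$. If $b$ is even,
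this group is $\TC_b/p$. If $b$ is odd, it is the subgroup of $\TC_b$ killed
by $p$. Both are small by (I4), which proves the claim.

We have $\TC_{2r}(Q_f)=T_{2r}(Q)/(z^f-1)$. The cokernel of
$T_{2r}(\cB)\to\TC_{2r}(\cB_f)$ is the kernel of $z^f-1$ on $T_{2r-1}(\cB)$,
which lies in the largest finite submodule of $T_{2r-1}(\cB)$. The claim
therefore shows that $M/(z^f-1)M$ is small. So the finitely generated
$\mF_p[z]$-module $M/pM$ has rank zero. As $M$ is killed by a power of $p$,
it is finite.
\end{proof}

\begin{lemma}\label{lambda}
If $H=C_p$, $g\neq1$ and $r\geq p$, then $\pi_{2r-1}((X_g)_{h\mT})\neq0$.
\end{lemma}

\begin{proof}
We have $(X_g)_{h\mT}=\THH(\mZ)_{h\mT'}$, where $\mT'\to\mT$ is the $p$-fold
covering. By (I3), the truncation $Y=\tau_{\leq2p-1}\THH(\mZ)$ has only the
homotopy groups $\pi_0=\mZ_p$ and $\pi_{2p-1}=\mF_p$. Its $\mT$-equivariant
$k$-invariant lies in
$$\bigoplus_{a\geq0}H^{2a}(B\mT;\mF_p)\otimes H^{2p-2a}(H\mZ;\mF_p).$$
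The component with $a=0$ is the non-equivariant $k$-invariant. It vanishes
because $\THH(\mZ)$ is an $H\mZ$-module. The other components restrict to
zero on $B\mT'$. Thus $Y$ splits $\mT'$-equivariantly, and
$\pi_{2r-1}(Y_{h\mT'})$ contains $H_{2r-2p}(B\mT';\mF_p)\neq0$. The fiber of
$\THH(\mZ)_{h\mT'}\to Y_{h\mT'}$ has homotopy only in odd degrees, so this
map is onto on $\pi_{2r-1}$.
\end{proof}

\begin{lemma}\label{torsion}
If the Sylow $p$-subgroups of $H$ have exponent $p$, and $r\geq p$, then
$T_{2r}(\cB)^\alpha$ is infinite for every $\alpha\in\Aut(H)$.
\end{lemma}

\begin{proof}
Choose $g$ as in (I5), and let $S=\langle g\rangle\cong C_p\times C_m$. We
use superscripts to indicate the group. The $p$-primary part of the
abelianization of $C_H(g)$ has exponent $p$, so there is a homomorphism
$\rho:C_H(g)\to C_p$ with $\rho(g)\neq1$. The $\mT$-equivariant composite
$$X^S_g\longrightarrow X^H_g\simeq X_g^{C_H(g)}\longrightarrow
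X^{C_p}_{\rho(g)}$$
is an equivalence, since $BS\to BC_p$ is a $p$-adic equivalence. By Lemma
\ref{lambda}, there is a class $w_0\in\pi_{2r-1}((X^S_g)_{h\mT})$ whose image
$w\in\pi_{2r-1}((X^H_g)_{h\mT})$ is non-zero. By Lemma \ref{onto}, there is
a monic polynomial $\theta(z)$ such that $\theta(z)w_0$ comes from
$T_{2r}(\cB^S)$.

The hereditary orders for $S$ and $H$ need not be compatible, so we
transport this class through the Bass Nil-groups. Apply Fact 2 with $W=\mZ$
acting trivially. Then $\cB\otimes E$ is a summand of $\cB^+$, and $\kappa$
gives a map $NK_{2r}(R)\to T_{2r}(\cB)$. Its composite with
$T_{2r}(\cB)\to T_{2r}(\THH(R))$ is the cyclotomic trace, followed by the
projection to $\THH(R)\otimes E$ and by $\kappa$. This composite is
therefore natural in $R$. By Fact 4, some $z^n\theta(z)w_0$ comes from
$NK_{2r}(\Zl S)$. Inducing up to $H$, we find that $z^n\theta(z)w$ lies in
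the image $I$ of $T_{2r}(\cB^H)\to T_{2r}(Q^H)$.

Let $D$ be the subgroup of $\langle\alpha\rangle$ consisting of the elements
of order prime to $p$, and let $\beta\in D$. If $\beta(g)$ is conjugate to
$g$, then $\beta|_S$ is conjugate to the inclusion, and so $\beta w=w$.
Otherwise $\beta w$ lies in a different summand of $Q^H$. Hence
$w'=\sum_{\beta\in D}\beta w$ is non-zero, and $z^n\theta(z)w'$ generates an
infinite submodule of $I^D$. As $|D|$ is prime to $p$, the module
$T_{2r}(\cB^H)^D$ is infinite. Its localization at $(p)$ is a non-zero
$p$-torsion module, on which the $p$-group $\langle\alpha\rangle/D$ has a
non-zero fixed element. So $T_{2r}(\cB^H)^\alpha$ is infinite.
\end{proof}

We can now finish the case $p^2\mid|H|$. By Lemmas \ref{lattice} and
\ref{torsion}, the module $T_{2r}(\cB)^\alpha$ is infinite for every
$r\geq0$. Apply Lemma \ref{crit} to $W=\langle t\rangle$ acting through
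$\alpha$, with $\gamma$ a positive power of $t$ that acts trivially. We
conclude that $NK_i(\Zl H,\alpha)\neq0$ for all $i\geq0$. The groups with
$i<0$ vanish by Fact 2.

\subsection{Sylow subgroups of order $p$}

Suppose finally that a Sylow $p$-subgroup $P$ of $H$ has order $p$. Put
$N=N_\Pi(P)$ and $H_0=N_H(P)$. By the Schur--Zassenhaus theorem,
$H_0=P\rtimes U$ with $|U|$ prime to $p$, and all complements of $P$ are
conjugate. Two applications of the Frattini argument give an element $t$
that maps to $1\in\mZ=\Pi/H$ and normalizes both $P$ and $U$. Thus
$N=P\rtimes W$, where $W=U\langle t\rangle\cong N/P$.

\begin{lemma}\label{green}
For all $i$, we have $NK_i(\Zl H,\alpha)\cong NK_i(\Zl P,W)$.
\end{lemma}

\begin{proof}
We may assume $i\geq0$. Let $A=\Zl[\Pi^+]$ and $A_0=\Zl[N^+]$. These are
twisted polynomial rings in $t$ over $\Zl H$ and $\Zl H_0$, and $A$ is
finite free over $A_0$. Induction and restriction commute with setting
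$t=0$, so they induce maps between the two Nil-groups. We show that these
maps are mutually inverse.

First let $\Lambda_\alpha[t]$ be either of the two rings. Let $\Phi$ be an
exact functor on its finitely generated modules, which preserves projectives
and whose values have finite projective dimension over $\Lambda$. The values
then also have finite projective dimension over $\Lambda_\alpha[t]$. So the
map induced by $\Phi$ on $K_i$ factors through $G_i(\Lambda_\alpha[t])$.
Derived base change along $t\mapsto0$ identifies this group with
$G_i(\Lambda)$ \cite[\S6]{Qu}. Hence $\Phi$ acts as zero on $NK_i$.

For an $A_0$-module $M$, we have $A\otimes_{A_0}M=M\oplus\Phi(M)$. Over
$\Zl H_0$, the module $\Phi(M)$ is a sum of modules induced from the
subgroups $H_0\cap hH_0h^{-1}$ with $h\in H-H_0$. These subgroups have order
prime to $p$, so the previous paragraph applies.

For an $A$-module $M$, we have
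$A\otimes_{A_0}M\cong\Zl[\Pi/N]\otimes M=M\oplus(I\otimes M)$, where $I$ is
the kernel of the augmentation. The group $P$ fixes exactly one point of
$\Pi/N=H/H_0$. So $I$ is free over $\Zl P$, and hence projective over
$\Zl H$. The same paragraph therefore applies to $\Phi(M)=I\otimes M$.
\end{proof}

Now let $R=\Zl P$. Then $\cM=\Zl\times\Zl[\zeta_p]$, and
$J=(p)\times(\zeta_p-1)=\rad R$. Taking $d=p-1$, we find
$$\gr\cM=\mF_p[x]\times\mF_p[y],\qquad \gr R=\mF_p[x,y]/(xy).$$
Here $x$ is the class of $(p,0)$, of weight $p-1$, and $y$ is the class of
$(0,\zeta_p-1)$, of weight $1$. An element $\gamma\in W$ fixes $x$ and
multiplies $y$ by $c=\omega(\gamma)$. Thus $\gr\cB(\gamma)$ is the part of
$\THH(\gr R;(\gr R)\gamma)$ in which both $x$ and $y$ occur. For $c=1$ this
was computed by Hesselholt \cite{He}. We give the short calculation needed
for general $c$.

By (I3), the Postnikov filtration of $\THH(\mF_p)$ filters
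$\gr\cB(\gamma)$. The quotients are the suspensions $\Sigma^{2b}$, $b\geq0$,
of the corresponding part of the Hochschild complex over $\mF_p$. This
complex is equivalent to its Koszul subcomplex. The latter is spanned by the
elements $a\otimes a_1\cdots a_j$, with $a$ a monomial and $a_1\cdots a_j$
an alternating word in $x$ and $y$, and has differential
$$a\otimes a_1\cdots a_j\longmapsto aa_1\otimes a_2\cdots a_j
+(-1)^j\gamma(a_j)a\otimes a_1\cdots a_{j-1}.$$
It splits according to the cyclic word $aa_1\cdots a_j$. Up to interchanging
$x$ and $y$, two kinds of words involve both letters.
\begin{itemize}
\item The word $x^ku$, with $k\geq2$ and $u=yx\cdots y$ alternating. The
basis is $x^{k-2}\otimes xux$, $x^{k-1}\otimes xu$, $x^{k-1}\otimes ux$,
$x^k\otimes u$. Both differentials are non-zero, so this summand is acyclic.
\item The word $(xy)^n$, of weight $np$. The basis is $1\otimes(xy)^n$,
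$1\otimes(yx)^n$ in degree $2n$, and $x\otimes y(xy)^{n-1}$,
$y\otimes x(yx)^{n-1}$ in degree $2n-1$. The differential has determinant
$1-c$.
\end{itemize}
For $c=1$, the second summand has one-dimensional homology in degrees $2n-1$
and $2n$. Connes' operator sends $x\otimes y(xy)^{n-1}$ to $n$ times the
generator $1\otimes(xy)^n-1\otimes(yx)^n$. So if $p\nmid n$, the homotopy
$\mT$-orbits of this summand are $\Sigma^{2n-1}\mF_p$. Write $\mF_p(n)$ for
$\mF_p$ with $\Aut(P)$ acting through the $n$-th power character. We have
shown:

\vskip 5pt

\noindent{\bf Fact 5:} $\gr^k\cB(\gamma)=0$ unless $\omega(\gamma)=1$ and
$k=np$. The spectrum $\gr^{np}\cB$ is $(2n-1)$-connective, and all
composition factors of its homotopy groups are $\mF_p(n)$. For $n<p$, the
homotopy of $(\gr^{np}\cB)_{h\mT}$ is $\mF_p(n)$ in each odd degree
$\geq2n-1$, and is zero in all other degrees.

\vskip 5pt

\begin{lemma}\label{orderp}
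Let $R=\Zl P$, and let $W$ be any group as in Section 2.1, acting through a
homomorphism $\omega:W\to\Aut(P)$.
\begin{enumerate}
\item Suppose that $U$ is finite or that $W$ is abelian. Suppose also that
$|\omega(C_W(\gamma))|\geq e$ for all $\gamma\in\ker\omega$ of positive
degree. Then $NK_i(R,W)=0$ for $i<2e$.
\item If $\Omega\leq\Aut(P)$ and $r\geq|\Omega|$, then $T_{2r}(\cB)^\Omega$
is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\gamma\in\ker\omega$ have positive degree, let $C=C_W(\gamma)$, and
let $1\leq n<e$. Then $C$ acts non-trivially on $\mF_p(n)$. It follows that
$H_*(C;\mF_p(n))=0$, because $C$ is either abelian or an extension of $\mZ$
by a finite group of order prime to $p$. By Fact 5, every $\gr^k\cB^+$ is
therefore $(2e-1)$-connective. Now apply Facts 1 and 2.

(2) For $r\geq p$, this is Lemma \ref{torsion} applied to a generator of
$\Omega$. For $r<p$, apply Fact 1 to $\cB[z]$. The terms with $n\geq p$
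contribute only in degrees $\geq2p$. The other terms contribute only in even
degrees. Hence $T_{2r}(\cB)$ has a filtration with quotients $\mF_p(n)[z]$,
for $1\leq n\leq r$. The group $\Omega$ has order prime to $p$, and it acts
trivially on the quotient with $n=|\Omega|$.
\end{proof}

We return to $W\cong N/P$, and put $e=e_p(\Pi)$. Lemmas \ref{green} and
\ref{orderp}(1) show that $NK_i(\Zl H,\alpha)=0$ for $i<2e$.

For the converse, choose $\gamma\in\ker\omega$ of positive degree with
$|\omega(C_W(\gamma))|=e$. We claim that
$\omega(C_W(\gamma^p))=\omega(C_W(\gamma))$. Let $\delta\in C_W(\gamma^p)$,
and let $U'$ be the centralizer of $\gamma^p$ in $U\cap\ker\omega$. Then
$\delta\gamma\delta^{-1}\in\gamma U'$. The images of $\gamma$ and
$\delta\gamma\delta^{-1}$ generate Sylow $p$-subgroups of
$U'\langle\gamma\rangle/\langle\gamma^p\rangle$. So there is $u\in U'$ such
that $u\delta$ conjugates $\gamma$ into $\langle\gamma\rangle$. Comparing
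degrees gives $u\delta\in C_W(\gamma)$. As $\omega(u\delta)=\omega(\delta)$,
the claim follows.

The centralizers $C_W(\gamma^{p^k})$ form an increasing chain of finite
index subgroups. After replacing $\gamma$ by some $\gamma^{p^k}$, we may
assume that they are all equal to one group $C$, and by the claim we still
have $|\omega(C)|=e$. Lemma \ref{orderp}(2) shows that $T_{2r}(\cB)^C$ is
infinite for all $r\geq e$. By Lemmas \ref{crit} and \ref{green}, we get
$NK_i(\Zl H,\alpha)\neq0$ for all $i\geq2e$. This completes the proof of the
Main Theorem. \qed

\section{Concluding remarks.}

We allowed $U$ to be free abelian in Section 2.1 in order to treat the
question of Lafont and Ortiz for infinite groups.

\begin{theorem}\label{counter}
For every $i\geq2$ there are a finitely generated, virtually abelian group
$G$ and an automorphism $\alpha$ of $G$ such that $NK_i(\mZ G)=0$ but
$NK_i(\mZ G,\alpha)\neq0$.
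\end{theorem}

\begin{proof}
Choose a prime $p$ with $i<2(p-1)$. Let $U=\mZ^2$ act on $P=C_p$ through a
surjection $\omega:U\to\Aut(P)$, and put $G=P\rtimes U$. Choose a hyperbolic
matrix in $SL_2(\mZ)$ that is congruent to the identity modulo $p-1$. It
preserves $\omega$, so it defines an automorphism $\alpha$ of $G$ that fixes
$P$ pointwise. The ring $\mZ[1/p]G$ is Noetherian of finite global
dimension, so both Nil-groups may be computed over $\Zl$.

The Bass Nil-group is $NK_i(\Zl P,U\times\mZ)$. It vanishes by Lemma
\ref{orderp}(1), with $e=p-1$. The Farrell Nil-group is $NK_i(\Zl P,W)$,
where $W=U\rtimes_\alpha\langle t\rangle$. Every $t^{p^k}$ has centralizer
$\langle t\rangle$, which acts trivially on $P$. Lemma \ref{orderp}(2) with
$\Omega=1$, together with Lemma \ref{crit}, shows that this group is
non-zero.
\end{proof}

The result (I5) depends on the classification of finite simple groups. It is
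used only in Lemma \ref{torsion}, so it plays no role in degrees $i<2p$, and
in particular none in degrees $0$ and $1$. For the integral statement that
the Nil-groups vanish exactly when $i<2e(\Pi)$, the odd order theorem is
enough. Indeed, let $g$ be a $p$-element and let $S$ be a Sylow $p$-subgroup
of $C_H(g)$. By the transfer, $g$ satisfies (I5) as soon as $g\notin[S,S]$.
This covers abelian Sylow subgroups, and so all Sylow $2$-subgroups of
exponent $2$. If $4\nmid|H|$, then $H$ is solvable, and one can take for $g$
any $p$-element of $O^{p'}(H)$ outside the commutator subgroup of that
group.

Two problems are not settled here. We have not decided the question of
Lafont and Ortiz for infinite groups in degrees $0$ and $1$. Nor have we
computed the non-zero Nil-groups, which leaves the following:

\vskip 5pt

\noindent{\bf Question:} For $i\geq2e_p(\Pi)$, which cyclic $p$-groups occur
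as direct summands of $NK_i(\mZ H,\alpha)$?

\end{document}
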